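\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\X}{\mathbb X}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{A short proof of well-posedness for the multi-layer KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chandra, Erhard and Shen on the system
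$\partial_t h_i=\sum_{j\le i}\partial_x^2h_j+(\partial_xh_i)^2+\xi$, $1\le i\le N$, on the circle,
including the form of the renormalization constants and the identification of $h_1$ with the
Hopf--Cole solution. The tools are Bony's product estimates, Young's inequality in time and second
moment bounds in Wiener chaos. We obtain convergence on every bounded time interval.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the multi-layer KPZ equation
\begin{equation}\label{e:formal}
\partial_t h_i=\sum_{j=1}^{i}\partial_x^2h_j+(\partial_xh_i)^2+\xi,\qquad 1\le i\le N,
\end{equation}
on $S^1=\R/2\pi\Z$, in which one space-time white noise $\xi$ drives all the layers. Chandra, Erhard
and Shen \cite{CES} introduced it, motivated by the multi-layer stochastic heat equation of
\cite{OW}, and constructed local solutions. We derive their theorem from classical estimates.

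Their proof builds a regularity structure \cite{H14} and then invokes the algebraic renormalization
theory of \cite{BHZ} and the convergence theorem of \cite{CH}. The lightest alternative we know for
systems of KPZ type is paracontrolled calculus \cite{GIP}. Gubinelli and Perkowski \cite{GP} applied
it to a single layer, and Funaki and Hoshino \cite{FH} to
\[
\partial_th^\alpha=\tfrac12\partial_x^2h^\alpha
+\tfrac12\sum_{\beta,\gamma}\Gamma^\alpha_{\beta\gamma}\,\partial_xh^\beta\partial_xh^\gamma
+\sum_\beta\sigma^\alpha_\beta\xi^\beta
\]
with noise mollified in space. The diffusion there is scalar, so \eqref{e:formal} is not covered. That
method commutes the Duhamel integral with a paraproduct, which requires H\"older regularity in time of
the unknown, together with weights at $t=0$. The fixed point norm of \cite{FH} accordingly has six
terms.

To state the result, let $\rho\in C_c^\infty(\R^2)$ have integral one and be even in $x$, and put
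\begin{equation}\label{e:moll}
\rho_\e(t,x)=\e^{-3}\rho(\e^{-2}t,\e^{-1}x),\qquad \xi_\e=\xi*\rho_\e .
\end{equation}
H\"older spaces in space-time refer to the parabolic distance.

\begin{theorem}\label{thm}
Let $N\ge1$, $\beta\in(0,1)$ and $h^{(0)}\in\CC^\beta(S^1)^N$. There are numbers $C_i>0$ and $c_i$
depending on $\rho$, and numbers $\tilde C_i$ not depending on $\rho$, for which the following holds
with
\[
C_{\e,1}=\e^{-1}C_1+c_1,\qquad C_{\e,i}=\e^{-1}C_i+\tilde C_i\log\e+c_i\quad(2\le i\le N).
\]
The solution $h_\e$ of
\begin{equation}\label{e:reg}
\partial_th_{\e,i}=\sum_{j=1}^i\partial_x^2h_{\e,j}+(\partial_xh_{\e,i})^2+\xi_\e-C_{\e,i},
\qquad h_\e(0)=h^{(0)},
\end{equation}
exists for all times. As $\e\to0$ it converges in probability in $\CC^\eta([0,T]\times S^1)^N$, for
every $T<\infty$ and $\eta\in(0,\beta\wedge\frac12)$. The limit $h$ does not depend on $\rho$, and
$h_1$ is the Hopf--Cole solution: $e^{h_1}$ solves $\partial_t\Theta=\partial_x^2\Theta+\Theta\xi$ in
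the It\^o sense.
\end{theorem}

This contains the main theorem of \cite{CES}, where $T$ is a local existence time. As in the proof
given there, all of the $C_i$ and $c_i$ are adapted to $\rho$. The combinatorial formulae for the
constants in \cite{CES} are not part of that theorem, and we do not rederive them.

Three things make the proof short. First, we never move the unknown out of a time integral. The
product that is undefined in the limit is written as an integral, over a delay $\tau$, of products of
a Gaussian field at times $t$ and $t-\tau$. These have mean zero and are integrable in $\tau$ as
distributions. The fixed point then needs just two Lebesgue norms in time, with no weights and no
time regularity. Second, the diffusion matrix enters the stochastic estimates only through the size
and parity of one Fourier multiplier, and the estimates reduce to one convolution inequality. Third,
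the logarithm comes from homogeneity, and its absence in the first layer from It\^o's formula, so no
diagram has to be evaluated.

Several ingredients are borrowed. The expansion in Section~\ref{s:data} is Hairer's \cite{H13}. The
splitting of the remainder by paraproducts is that of \cite{GP,FH}, and Lemma~\ref{l:comm} is a
pointwise variant of the commutator estimates of \cite{GIP}. The delayed product adapts the random
operators that Gubinelli, Koch and Oh \cite{GKO} introduced for a wave equation. Power counting in
Fourier variables follows \cite{GP,MWX}, and rescaled kernels are used to study the constants in
\cite[Section~6]{HQ}. For one layer, pathwise global existence is in \cite{GP}. A comparison argument
with a time step independent of the size of the data, as in Section~\ref{s:global}, is used for
scalar equations in \cite{SS} and in work cited there. No result of these papers on singular
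equations is used below.

\section{Notation and formulation}

\emph{Notation.} For $z=(t,x)$ let $|z|=|t|^{1/2}+|x|$. We write $\CC^\alpha$ for
$B^\alpha_{\infty,\infty}(S^1)$, with norm $\|\cdot\|_\alpha$, and $L^r\CC^\alpha$ for $L^r$ in time
with values in $\CC^\alpha$. Vectors are multiplied componentwise, and $\one=(1,\dots,1)$.

Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks of \cite[Chapter~2]{BCD}, with even symbols
$\chi_j\ge0$, and let $S_j=\sum_{i\le j-2}\Delta_i$. Then $fg=f\prec g+g\prec f+f\circ g$, where
$f\prec g=\sum_jS_jf\,\Delta_jg$ and $f\circ g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg$. Bony's estimates
\cite[Section~2.8]{BCD} are
\begin{equation}\label{e:bony}
\begin{gathered}
\|f\prec g\|_{\alpha'}\lesssim\|f\|_{L^\infty}\|g\|_{\alpha'},\qquad
\|f\prec g\|_{\alpha+\alpha'}\lesssim\|f\|_\alpha\|g\|_{\alpha'}\quad(\alpha<0),\\
\|f\circ g\|_{\alpha+\alpha'}\lesssim\|f\|_\alpha\|g\|_{\alpha'}\quad(\alpha+\alpha'>0).
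\end{gathered}
\end{equation}
In particular the product maps $\CC^\alpha\times\CC^{\alpha'}$ to $\CC^{\alpha\wedge\alpha'}$ if
$\alpha+\alpha'>0$. The symbol $\theta(k,l)=\sum_{|i-j|\le1}\chi_i(k)\chi_j(l)$ of $\circ$ takes values
in $[0,1]$, and the supports of the $\chi_j$ show that
\begin{equation}\label{e:theta}
\theta(-k,k)=1,\qquad \theta(k,l)\ne0\Rightarrow|k|\lesssim1+|l|,\qquad
\theta(k,l)\ne1\Rightarrow|k|\lesssim|k+l|.
\end{equation}

Besides the mollifiers of Theorem~\ref{thm}, we allow throughout the \emph{spatial} mollifiers
$\rho=\delta_0(t)\phi(x)$, where $\phi\in C_c^\infty(\R)$ is even, non-negative and has integral one.

With $A_{ij}=1$ for $j\le i$ and $A_{ij}=0$ otherwise, \eqref{e:reg} reads
\begin{equation}\label{e:vec}
(\partial_t-A\partial_x^2)h=(\partial_xh)^2+\xi_\e\one-C_\e .
\end{equation}
Since $A-\mathrm{Id}$ is nilpotent, $|e^{-tA}|\lesssim e^{-t/2}$, and $P_t=e^{tA\partial_x^2}$ is the
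heat semigroup times a polynomial in $t\partial_x^2$ with constant term $\mathrm{Id}$. It therefore
obeys the usual bounds: for $t\le1$,
\begin{equation}\label{e:heat}
\begin{gathered}
\|P_tf\|_{\alpha'}\lesssim t^{(\alpha-\alpha')/2}\|f\|_\alpha\quad(\alpha\le\alpha'),\qquad
\|P_tf\|_{L^\infty}\lesssim t^{\alpha/2}\|f\|_\alpha\quad(\alpha<0),\\
\|P_tf-f\|_{L^\infty}\lesssim t^{\alpha/2}\|f\|_\alpha\quad(0<\alpha<1).
\end{gathered}
\end{equation}
Write $(Pf)(t)=P_tf$ and $\CP F(t)=\int_0^tP_{t-s}F(s)\,ds$.

\begin{lemma}\label{l:duh}
The following hold on the time interval $[0,\delta]$, uniformly in $\delta\le1$.
\begin{enumerate}
\item[(a)] If $1\le r_1\le r_2<\infty$ and $-1\le\alpha_2-\alpha_1<1-\frac2{r_1}+\frac2{r_2}$, then
$\|\partial_x\CP F\|_{L^{r_2}\CC^{\alpha_2}}\lesssim\delta^\mu\|F\|_{L^{r_1}\CC^{\alpha_1}}$ for some
$\mu>0$.
\item[(b)] If $\alpha<0<\eta<1$ and $\eta-\alpha+\frac2{r_1}<2$, then
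$\|Pf+\CP F\|_{\CC^\eta([0,\delta]\times S^1)}\lesssim\|f\|_\eta+\|F\|_{L^{r_1}\CC^\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Young's inequality with the kernel $t^{-(1+\alpha_2-\alpha_1)/2}$. In (b), H\"older's
inequality bounds $v=Pf+\CP F$ in $L^\infty\CC^\eta$. For $s<t$ we have
$v(t)-v(s)=(P_{t-s}-1)v(s)+\int_s^tP_{t-s'}F(s')\,ds'$, and by \eqref{e:heat} and H\"older's
inequality both terms are $O((t-s)^{\eta/2})$ in $L^\infty$.
\end{proof}

A \emph{solution} of \eqref{e:vec} is a continuous $h$ with $\partial_xh\in L^rL^\infty$ for some
$r>2$ and
\[
h=Ph(0)+\CP\big((\partial_xh)^2+\xi_\e\one-C_\e\big).
\]
Solutions are unique, since by Lemma~\ref{l:duh}(a) the map $\partial_x\CP:L^{r/2}L^\infty\to
L^rL^\infty$ has small norm on short intervals. By the usual bootstrap they are smooth in $x$ at
positive times, where the difference of two solutions is also $C^1$ in $t$. The same applies to the
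closed system formed by the first $n$ layers. Adding a vector $c$ to $C_\e$ subtracts $ct$ from $h$.

From now on we fix $T<\infty$ and $\eta\in(0,\beta\wedge\frac12)$, and define $\kappa$ and $r\in(2,3)$
by
\begin{equation}\label{e:exp}
\kappa=\frac\eta{20},\qquad \frac2r=1-\frac{2\eta}3 .
\end{equation}

\section{Solving the equation pathwise}

\subsection{Construction of the data}\label{s:data}

Let $KF(t)=\int_{-\infty}^t\partial_xP_{t-s}F(s)\,ds$. This operator annihilates constants, and
$\partial_xP_t$ decays exponentially. Suppressing $\e$ from the notation, define the stationary fields
\[
X=K(\xi_\e\one),\qquad Y=K(X^2),\qquad Z=2K(XY),\qquad W=Y^2+2X\circ Z-c^{(2)}_\e,
\]
where the constant vectors that we subtract are
\[
c^{(1)}_\e=\E X^2,\qquad c^{(2)}_\e=\E[Y^2+2X\circ Z].
\]
Let $H$ be determined by
\begin{equation}\label{e:H}
(\partial_t-A\partial_x^2)H=\Xi:=\xi_\e\one+X^2-c_\e^{(1)}+2XY,\qquad
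\partial_xH=X+Y+Z,\qquad H(0,0)=0.
\end{equation}
Its non-zero spatial modes are the stationary solutions, and its zero mode is a time integral of that
of $\Xi$. Finally, for $\tau\in(0,1]$ the \emph{delayed product} is the matrix-valued field $R_\tau$
given by
\[
R_\tau(t)\,y=X(t)\circ\partial_xP_\tau[\,yX(t-\tau)],\qquad y\in\R^N .
\]
All these fields are continuous in $t$ and smooth in $x$. We call $\X=(H,X,Y,Z,W,R)$ the \emph{data}
and set
\begin{align*}
\|\X\|=\|H\|_{\CC^\eta([0,T]\times S^1)}
&+\sup_{t\in[0,T]}\big(\|X(t)\|_{-\frac12-\kappa}+\|Y(t)\|_{-\kappa}+\|Z(t)\|_{4\kappa}
+\|W(t)\|_{-\kappa}\big)\\
&+\int_0^1\sup_{t\in[0,T]}\|R_\tau(t)\|_{-\kappa}\,d\tau .
\end{align*}
In the rest of this section $C_\e=c_\e^{(1)}+c_\e^{(2)}$. Statements about dependence on $\X$ compare
any two such data, whatever their $\e$, $\rho$ and realization of the noise.

\subsection{The delayed product}

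For smooth $g,\tilde g$ and $f\in\CC^{4\kappa}$, let
\[
\Gamma_\tau(\tilde g,f,g)(x)=\big(\tilde g\circ\partial_xP_\tau[f\prec g]\big)(x)
-\big(\tilde g\circ\partial_xP_\tau[yg]\big)(x)\Big|_{y=f(x)} .
\]

\begin{lemma}\label{l:comm}
For $\tau\le1$, $\ \|\Gamma_\tau(\tilde g,f,g)\|_{L^\infty}\lesssim
\tau^{-1+\kappa}\|\tilde g\|_{-\frac12-\kappa}\|f\|_{4\kappa}\|g\|_{-\frac12-\kappa}$.
\end{lemma}

\begin{proof}
Let the three norms be $1$, and let $\Phi_j$ be the kernel on $\R$ of $\Delta_j\partial_xP_\tau$. For
$j\ge0$ its symbol, rescaled by $2^j$, is supported in a fixed annulus and has all derivatives
$O(2^j(1+4^j\tau)^{-1})$. For $j=-1$ the same holds with a ball. Hence
$\int|\Phi_j(x)|(1+2^j|x|)\,dx\lesssim2^j(1+4^j\tau)^{-1}$. By Fourier support,
\[
\Gamma_\tau(\tilde g,f,g)(x)=\sum_j\sum_{|l-j|\le1}\sum_{|i-j|\le5}\Delta_l\tilde g(x)
\int\Phi_j(x-x')\big[(S_if(x')-f(x))\,\Delta_ig(x')\big]\,dx' .
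\]
Here $|S_if(x')-f(x)|\lesssim2^{-4\kappa j}(1+2^j|x-x'|)$, and $\Delta_l\tilde g$, $\Delta_ig$ are
$O(2^{j(1/2+\kappa)})$. The sum is thus at most a constant times
$\sum_j2^{j(2-2\kappa)}(1+4^j\tau)^{-1}\lesssim\tau^{-1+\kappa}$.
\end{proof}

By the definition of $\Gamma_\tau$, the operator $\CR w=X\circ\partial_x\CP(w\prec X)$ satisfies
\begin{equation}\label{e:R}
\CR w(t)=\int_0^t\Big(R_\tau(t)\,w(t-\tau)+\Gamma_\tau\big(X(t),w(t-\tau),X(t-\tau)\big)\Big)\,d\tau ,
\end{equation}
where the first product is pointwise in $x$. Lemma~\ref{l:comm}, \eqref{e:bony} and Young's inequality
give, on time intervals of length at most one,
\begin{equation}\label{e:Rb}
\|\CR w\|_{L^r\CC^{-\kappa}}\lesssim(\|\X\|+\|\X\|^2)\,\|w\|_{L^r\CC^{4\kappa}} .
\end{equation}
Since \eqref{e:R} is linear in $R$ and bilinear in $X$, this operator is also Lipschitz in $\X$ on
bounded sets.

\subsection{Fixed point problem}

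\begin{proposition}\label{p:local}
For every $M$ there is $\delta>0$ with the following property. If $\|\X\|\le M$,
$\|\varphi\|_\eta\le M$ and $s\in[0,T)$, then \eqref{e:vec} has a solution on
$J=[s,(s+\delta)\wedge T]$ with $h(s)=\varphi$. The map $(\X,\varphi)\mapsto h\in\CC^\eta(J\times S^1)$
is bounded and Lipschitz, with constants depending only on $M$.
\end{proposition}

\begin{proof}
Shift time so that $s=0$, and put $v_0=\varphi-H(0)$. For $(w,u)$ in
$\mathcal B=L^r\CC^{4\kappa}\times L^{r/2}\CC^{\frac12+2\kappa}$ define
\begin{alignat*}{2}
F_0&=2w\prec X&&\in L^r\CC^{-\frac12-\kappa},\\
F_1&=W+2X\prec w+2Yw+4\CR w\quad&&\in L^r\CC^{-\frac12+3\kappa},\\
F_2&=2X\circ u+w^2&&\in L^{r/2}\CC^{\kappa}.
\end{alignat*}
By \eqref{e:bony} and \eqref{e:Rb}, these are bounded Lipschitz functions of $(\X,w,u)$ on bounded
sets, with values in the indicated spaces. We solve
\begin{equation}\label{e:fp}
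w=Z+\partial_xPv_0+\partial_x\CP(F_0+F_1+F_2),\qquad u=\partial_xPv_0+\partial_x\CP(F_1+F_2).
\end{equation}
Every term on the right gains a positive power of $\delta$ in the norm of $\mathcal B$. For $Z$ this
is clear. For $F_0$, $F_1$ and $F_2$ it follows from Lemma~\ref{l:duh}(a), since respectively
\[
\tfrac12+5\kappa<1,\qquad 1-\kappa<1,\qquad
\tfrac12+\kappa<1\ \text{ and }\ 3\kappa<1-\tfrac2r .
\]
(For $F_1$ we obtain $L^r\CC^{\frac12+2\kappa}$, which embeds in both factors of $\mathcal B$.) For
$v_0$ it follows from $\|\partial_xP_tv_0\|_\alpha\lesssim t^{-(1+\alpha-\eta)/2}\|v_0\|_\eta$, since
$1+4\kappa-\eta<\frac2r$ and $\frac32+2\kappa-\eta<\frac4r$. So for $\delta$ small in terms of $M$,
\eqref{e:fp} is a contraction of the unit ball of $\mathcal B$, and its fixed point is Lipschitz in
$(\X,\varphi)$. Set
\[
h=H+Pv_0+\CP(F_0+F_1+F_2).
\]
This is bounded and Lipschitz in $\CC^\eta(J\times S^1)$ by Lemma~\ref{l:duh}(b), because
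$\eta+\frac12+\kappa+\frac2r<2$ and $\eta+\kappa+\frac4r<2$.

It remains to check the equation. By \eqref{e:H} and \eqref{e:fp}, $\partial_xh=X+Y+w$ and
$w=Z+u+2\partial_x\CP(w\prec X)$. Hence $X\circ w=X\circ Z+X\circ u+2\CR w$, and
\[
F_0+F_1+F_2=Y^2+2Xw+2Yw+w^2-c_\e^{(2)}=(\partial_xh)^2-X^2-2XY-c_\e^{(2)} .
\]
Adding $\Xi$ gives the right-hand side of \eqref{e:vec}.
\end{proof}

\subsection{Extension to arbitrary times}\label{s:global}

\begin{proposition}\label{p:global}
The solution of \eqref{e:vec} with $h(0)=h^{(0)}$ exists on $[0,T]$. For every $M$, the map
$\X\mapsto h\in\CC^\eta([0,T]\times S^1)$ is bounded and Lipschitz on $\{\|\X\|\le M\}$.
\end{proposition}

\begin{proof}
Suppose that this is known for the layers $h_1,\dots,h_{n-1}$, with $n\ge1$. The functions
\begin{equation}\label{e:restart}
(h_1(s),\dots,h_{n-1}(s),\psi,0,\dots,0),\qquad s\in[0,T),\quad\|\psi\|_\eta\le1,
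\end{equation}
are bounded in $\CC^\eta$, so Proposition~\ref{p:local} provides one time step $\delta$ for all of
them. Suppose that $h_n$ has been constructed on $[0,s]$ as a bounded Lipschitz function of $\X$, and
let $\varphi=h_n(s)$. Choose $\lambda>0$, depending only on the bound for $\|\varphi\|_\eta$, such
that $\psi_1=\log(1+\lambda e^\varphi)$ has $\|\psi_1\|_\eta\le1$.

Let $g_0$ and $g_1$ be the $n$-th layers of the solutions started at time $s$ from \eqref{e:restart}
with $\psi=0$ and $\psi=\psi_1$. The lower layers agree, so $g_0$ and $g_1$ solve the same scalar
equation. Therefore $\Psi=e^{g_1-g_0}-1$ solves
\[
\partial_t\Psi=\partial_x^2\Psi+2\,\partial_xg_0\,\partial_x\Psi,\qquad\Psi(s)=\lambda e^\varphi,
\]
and $\Psi\ge\lambda e^{\min\varphi}$ by the maximum principle. Reversing the computation,
$g_0+\log(\Psi/\lambda)$ solves that scalar equation with initial value $\varphi$. This extends $h_n$
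up to time $(s+\delta)\wedge T$. The extension is bounded and Lipschitz in $\X$, because composition
with a smooth function is Lipschitz on bounded sets of $\CC^\eta$ and $\Psi$ is bounded below. Since
$\delta$ does not depend on $\varphi$, we reach $T$ in finitely many steps.
\end{proof}

\section{Renormalization}

\subsection{Power counting}

Frequencies are denoted $p=(\omega,k)\in\R\times\Z$, with $dp=(2\pi)^{-2}\sum_k d\omega$,
$|p|=|\omega|^{1/2}+|k|$ and $\jp p=1+|p|$. The set $\{\jp q\le L\}$ has measure $O(L^3)$. Separating
the regions where $\jp q$ or $\jp{p-q}$ is less than $\jp p/2$, we obtain
\begin{equation}\label{e:conv}
\int\jp q^{-s}\jp{p-q}^{-s'}\,dq\lesssim\jp p^{3-s-s'}\qquad(s,s'<3<s+s').
\end{equation}
The multiplier of $K$ is $G(p)=ik(i\omega+k^2A)^{-1}$. It is odd in $k$, smooth on
$\R^2\setminus\{0\}$ and parabolically homogeneous of degree $-1$. On $\R\times\Z$,
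\begin{equation}\label{e:G}
|G(p)|\lesssim|k|\jp p^{-2}\le\jp p^{-1}.
\end{equation}
The multiplier $m_\e(p)=\hat\rho(\e^2\omega,\e k)$ of the mollification is uniformly bounded, even in
$k$, and tends to $1$ pointwise.

For a kernel $f(p_1,\dots,p_n)$ let $I(f)$ be the stationary field given by the multiple
Wiener--It\^o integral
\[
I(f)(z)=\int f(p_1,\dots,p_n)\,e^{i(p_1+\dots+p_n)\cdot z}\,\hat\xi(dp_1)\cdots\hat\xi(dp_n).
\]
Thus $X=I(\gamma)$ with $\gamma(p)=m_\e(p)G(p)\one$. We use three standard facts \cite[Chapter~1]{Nu}.
We have $\E|I(f)(z)|^2\le n!\,\|f\|_{L^2}^2$. All moments are equivalent on a fixed chaos. A product
$I(f)I(g)$ is a sum over the partial pairings of variables of $f$ with variables of $g$, each pair
being set to $(-q,q)$ and integrated over $q$. We call the term with no pairs the \emph{Wick part}. For
$I(f)\circ I(g)$ one inserts $\theta$, evaluated at the total spatial frequencies of the two factors.

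\begin{definition}
An $\e$-dependent field has \emph{decay} $s$ if it is a finite sum of fields $I(f_\e)$, with
$n\ge1$, of the following kind. As $\e\to0$, $f_\e$ converges pointwise to a limit independent of
$\rho$. Moreover $|f_\e|\lesssim\bar f$ uniformly in $\e$, where
\[
\sigma(p):=\int_{p_1+\dots+p_n=p}\bar f^{\,2}\lesssim_\nu\jp p^{-s+\nu}\qquad\text{for every }\nu>0 .
\]
\end{definition}

\begin{lemma}\label{l:rules}
Let $F$ and $F'$ have decays $s$ and $s'$.
\begin{enumerate}
\item[(a)] $KF$ has decay $s+2$.
\item[(b)] If $s,s'\le3<s+s'$, the Wick part of $FF'$ has decay $s+s'-3$.
\item[(c)] If $1<s\le4$, the Wick part of $X\circ F$ has decay $s-1$.
\item[(d)] If $s>2$ and $\alpha<(s-3)/2$, then $F$ is bounded and convergent in
$L^1(\Omega;C([0,T],\CC^\alpha))$, with a limit independent of $\rho$. So is $X$ for
$\alpha<-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{e:G}. In a Wick product the functions $\sigma$ are convolved, so (b) is
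\eqref{e:conv}. So is (c), because \eqref{e:theta} and \eqref{e:G} give
$\theta^2|G(q)|^2\lesssim\jp q^{-3}\jp{p-q}$ when the two factors have frequencies $q$ and $p-q$.

In (d), the integral $\int(1+k^2)^\alpha\jp p^\nu\sigma(p)\,dp$ is finite for small $\nu>0$, as one
sees by integrating first in $\omega$. For $X$ use $\sigma=k^2\jp p^{-4}$. Since
$|e^{ip\cdot z}-e^{ip\cdot z'}|\lesssim1\wedge(|p||z-z'|)$, the field $(1-\partial_x^2)^{\alpha/2}F$
has variance $O(1)$ and increments of variance $O(|z-z'|^\nu)$. For the difference between this field
and its limit, the implied constants tend to zero by dominated convergence. Equivalence of moments
and Kolmogorov's criterion give boundedness and convergence in $L^1(\Omega;C([0,T]\times S^1))$.
Finally, $\|F\|_\alpha\lesssim\|(1-\partial_x^2)^{\alpha/2}F\|_{L^\infty}$.
\end{proof}

Only one type of pairing needs a cancellation. For $\vartheta=1$ or $\vartheta=\theta$, regarded as a
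function of the spatial parts of two frequencies, define the matrix $\Sigma_\vartheta(p)$ by
\[
\Sigma_\vartheta(p)\,y=\int\vartheta(-q,p+q)\,\gamma(-q)\,G(p+q)[\gamma(q)y]\,dq .
\]

\begin{lemma}\label{l:loop}
We have $|\Sigma_\vartheta(p)|\lesssim\log(1+\jp p)$ uniformly in $\e$, and $\Sigma_\vartheta(p)$
converges to a limit independent of $\rho$. Hence multiplication by $\Sigma_\vartheta$ preserves decay.
\end{lemma}

\begin{proof}
For fixed $\e$, the integral $\int\gamma(-q)\,G(q)[\gamma(q)y]\,dq$ converges absolutely, and it
vanishes because its integrand is odd in the spatial frequency. We may therefore replace
$\vartheta\,G(p+q)$ by
\[
D=\vartheta\,\big(G(p+q)-G(q)\big)-(1-\vartheta)\,G(q).
\]
For $|q|\ge2\jp p$ we have $|D|\lesssim\jp p\jp q^{-2}$. Indeed, the first term is bounded by the mean
value theorem and homogeneity, and the second by \eqref{e:theta} and \eqref{e:G}. The integrand is then
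$O(\jp p\jp q^{-4})$, which contributes $O(1)$. For $|q|<2\jp p$ the integrand is
$O(\jp q^{-3}+\jp{p+q}^{-3})$, which contributes the logarithm. The limit exists by dominated
convergence.
\end{proof}

\subsection{Convergence of the data}

\begin{proposition}\label{p:data}
For any two mollifiers, with data $\X_\e$ and $\X'_{\e'}$, we have $\sup_{\e\le1}\E\|\X_\e\|<\infty$
and $\E\|\X_\e-\X'_{\e'}\|\to0$ as $\e,\e'\to0$.
\end{proposition}

\begin{proof}
\emph{The fields $X$, $Y$, $Z$.} By Lemma~\ref{l:rules}(a,b), $X$ has decay $2$, $X^2-c^{(1)}_\e$ has
decay $1$ and $Y$ has decay $3$. The product $XY$ is its Wick part plus $2I(\Sigma_1\gamma)$. Both have
decay $2$, so $Z$ has decay $4$. Now apply Lemma~\ref{l:rules}(d).

\emph{The field $H$.} The field $\Xi$ has decay $0$. The increment $H(z)-H(z')$ is obtained from it by
replacing $e^{ip\cdot z}$ with $(i\omega+k^2A)^{-1}(e^{ip\cdot z}-e^{ip\cdot z'})$. So for
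$z,z'\in[0,T]\times S^1$ and small $\nu$,
\[
\E|H(z)-H(z')|^2\lesssim\int|p|^{-4}\,|e^{ip\cdot z}-e^{ip\cdot z'}|^2\jp p^\nu\,dp
\lesssim|z-z'|^{1-2\nu}.
\]
Here we bounded the squared difference by $(|p||z-z'|)^{1-2\nu}$ for $|p|\ge1$, and by
$\omega^2|t-t'|^2$ for $|p|<1$, where $k=0$. Since $\eta<\frac12$, we conclude by dominated convergence
and Kolmogorov's criterion as before.

\emph{The field $W$.} We show that it has decay $3$. The Wick parts of $Y^2$ and $X\circ Z$ have decay
$3$ by Lemma~\ref{l:rules}(b,c), and the complete pairings are removed by $c_\e^{(2)}$. The kernel of
$Z$ in the third chaos is
\[
2G(p_1+p_2+p_3)\big[\gamma(p_1)\,G(p_2+p_3)[\gamma(p_2)\gamma(p_3)]\big].
\]
Pairing $X$ with $p_1$ gives $2\Sigma_\theta$ applied to $Y$, which has decay $3$. Two kernels remain,
from one pair in $Y^2$ and from pairing $X$ with $p_2$ or $p_3$:
\begin{align*}
f_1(p_1,p_2)&=4\int G(p_1-q)[\gamma(p_1)\gamma(-q)]\;G(p_2+q)[\gamma(p_2)\gamma(q)]\,dq,\\
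f_2(p_1,p_2)&=4\int\theta(-q,p_1+p_2+q)\,\gamma(-q)\,
G(p_1+p_2+q)\big[\gamma(p_1)\,G(p_2+q)[\gamma(p_2)\gamma(q)]\big]\,dq .
\end{align*}
By Cauchy--Schwarz and \eqref{e:conv},
$\int\jp q^{-2}\jp{p+q}^{-1}\jp{p'+q}^{-1}dq\lesssim\jp p^{-1/2}\jp{p'}^{-1/2}$. Hence both kernels
converge by dominated convergence, and
\[
|f_1|^2\lesssim\jp{p_1}^{-3}\jp{p_2}^{-3},\qquad
|f_2|^2\lesssim\jp{p_1}^{-2}\jp{p_2}^{-3}\jp{p_1+p_2}^{-1}.
\]
By \eqref{e:conv}, both have decay $3$.

\emph{The delayed product.} The field $\partial_xP_\tau[yX(\cdot-\tau)]$ has the kernel
$ike^{-i\omega\tau}e^{-\tau k^2A}[y\gamma(p)]$. Its pairing with $X$ is the integral of a function
that is odd in $k$, so $R_\tau y$ equals its Wick part. For $|y|\le1$ this kernel is bounded by a
constant times
\[
k^2e^{-\tau k^2/2}\jp p^{-2}\lesssim\tau^{-1+\kappa/4}\jp p^{-2+\kappa/2}.
\]
By Lemma~\ref{l:rules}(c), $\tau^{1-\kappa/4}R_\tau$ has decay $3-\kappa$, with a majorant $\bar f$
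independent of $\tau$. Thus each $R_\tau$ converges in $L^1(\Omega;C([0,T],\CC^{-\kappa}))$, where its
norm is $O(\tau^{-1+\kappa/4})$. Dominated convergence in $\tau$ completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

The last ingredient is proved in the next section.

\begin{proposition}\label{p:const}
For each mollifier and each $i$ there are numbers $C_i>0$, $\tilde C_i$ and $c_i'$, with $\tilde C_i$
independent of the mollifier, such that
\[
c^{(1)}_{\e,i}+c^{(2)}_{\e,i}=\e^{-1}C_i+\tilde C_i\log\e+c_i'+o(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\bar h_\e$ solve \eqref{e:vec} with the constant $c_\e^{(1)}+c_\e^{(2)}$ and initial value
$h^{(0)}$. By Proposition~\ref{p:data}, $\|\X_\e\|\le M$ outside an event of probability $O(1/M)$.
Propositions~\ref{p:global} and~\ref{p:data} therefore show that $\bar h_\e$ is Cauchy in probability
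in $\CC^\eta([0,T]\times S^1)$, and that its limit $\bar h$ is the same for all mollifiers.

To identify $\bar h_1$, take a spatial mollifier and small $\e$, and put
$b_\e=c^{(1)}_{\e,1}+c^{(2)}_{\e,1}-\frac1{2\e}\|\phi\|_{L^2}^2$. By It\^o's formula, as in
\cite{BG}, $\Theta_\e=\exp(\bar h_{\e,1}+b_\e t)$ is the It\^o solution of
\[
\partial_t\Theta_\e=\partial_x^2\Theta_\e+\Theta_\e\xi_\e,\qquad\Theta_\e(0)=\exp h_1^{(0)} .
\]
Let $\Theta$ be the It\^o solution with $\xi$ in place of $\xi_\e$. It is continuous and has finite
second moments \cite[Chapter~3]{Wa}. Iterating the mild equations shows that the chaos kernels of
$\Theta_\e(z)$ are those of $\Theta(z)$, convolved with $\e^{-1}\phi(\cdot/\e)$ in each space variable.
These convolutions are contractions of $L^2$ that converge strongly to the identity, so
$\Theta_\e(z)\to\Theta(z)$ in $L^2(\Omega)$.

It follows that the numbers $e^{b_\e}$ converge in probability to $\Theta(1,0)e^{-\bar h_1(1,0)}$.
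This limit is therefore a finite constant, and it is not zero since $\E\Theta(1,0)>0$. So $b_\e$ has
a finite limit $b$, and $\Theta=\exp(\bar h_1+bt)$. By Proposition~\ref{p:const}, $b_\e$ can be bounded
only if $\tilde C_1=0$. This then holds for every mollifier.

For a general $\rho$, set $c_1=c_1'-b$ and $c_i=c_i'$ for $i\ge2$. Then
$h_\e=\bar h_\e+t\,(c^{(1)}_\e+c^{(2)}_\e-C_\e)$ converges to
$(\log\Theta,\bar h_2,\dots,\bar h_N)$, which does not depend on $\rho$.
\end{proof}

\section{Logarithmic renormalization}

Call $U(z)=\int\hat U(p)e^{ip\cdot z}dp$ a \emph{kernel of order} $a\in\{0,1,2\}$ if $\hat U(p)$ is a
product of $3-a$ entries of $G(p)$ or $G(-p)$. Let $\rho^{(2)}=\rho*\rho(-\,\cdot)$, and write
$U_\e=U*\rho^{(2)}_\e$, with the rescaling \eqref{e:moll}. By Lemma~\ref{l:ker} below, near the origin
$U$ is the sum of a function $U^0$ that is homogeneous of degree $-a$ and a smooth function $U^1$.
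Scaling gives
\begin{equation}\label{e:scale}
U^0_\e(t,x)=\e^{-a}\,(U^0*\rho^{(2)})(\e^{-2}t,\e^{-1}x).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:const}]
The constant $c^{(1)}_{\e,i}=\int|(G\one)_i|^2|m_\e|^2dp$ is a sum of terms $U_\e(0)$ with $U$ of order
$1$. Each of them equals $\e^{-1}(U^0*\rho^{(2)})(0)+U^1(0)+o(1)$. The coefficients of $\e^{-1}$ add up
to
\[
C_i=(2\pi)^{-2}\int_{\R^2}|(G\one)_i|^2\,|\hat\rho|^2\,d\omega\,dk .
\]
This is positive, since $\hat\rho(0)=1$ and $(G\one)_i$ is a non-zero rational function.

For $c_\e^{(2)}$, the pairing rule and $\theta(-k,k)=1$ give
\begin{align*}
\E Y^2&=2\iint G(p+q)[\gamma(p)\gamma(q)]\;G(-p-q)[\gamma(-p)\gamma(-q)]\,dp\,dq,\\
\E[X\circ Z]&=4\iint\gamma(-p)\,G(p)\big[\gamma(-q)\,G(p+q)[\gamma(q)\gamma(p)]\big]\,dp\,dq .
\end{align*}
The numbers of factors $G$ at the frequencies $\pm(p+q)$, $\pm q$, $\pm p$ are $(2,2,2)$ in the first
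line and $(1,2,3)$ in the second. By Parseval's identity, $c^{(2)}_{\e,i}$ is thus a linear
combination, with coefficients independent of $\e$ and $\rho$, of integrals
\[
\int_{\R\times S^1}U\,V_\e\,\tilde V_\e\,dz ,
\]
where $(U,V,\tilde V)$ have orders $(1,1,1)$ or $(2,1,0)$. The orders add up to $3$ in both cases.

The integral over $|z|>1$ converges by dominated convergence. On $|z|\le1$, split each kernel into its
two parts. For a kernel of order $a$, the homogeneous part is $O(|z|^{-a})$ and the smooth part is
$O(|z|^{1-a})$. When $a=0$ the latter holds because the smooth part is odd in $x$. For $a\le1$ both
bounds survive mollification, uniformly in small $\e$, by \eqref{e:scale}, Lemma~\ref{l:ker}(b) and the
evenness of $\rho^{(2)}$ in $x$. So every product that contains a smooth part is $O(|z|^{-2})$. This is
integrable, and the integrals of these products converge.

By \eqref{e:scale} the remaining term is
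\[
\int_{|z|\le1/\e}U^0\,(V^0*\rho^{(2)})\,(\tilde V^0*\rho^{(2)})\,dz .
\]
Its integrand is locally integrable, and equals $U^0V^0\tilde V^0+O(|z|^{-4})$ at infinity. The error
is integrable there. The function $U^0V^0\tilde V^0$ is homogeneous of degree $-3$ and does not involve
$\rho$, so its integral over $1\le|z|\le1/\e$ is a multiple of $\log\e$ that is independent of $\rho$.
\end{proof}

\appendix
\section{Homogeneous kernels on the circle}

\begin{lemma}\label{l:ker}
Let $U$ be a kernel of order $a$.
\begin{enumerate}
\item[(a)] $U$ is smooth away from the origin of $\R\times S^1$ and decays rapidly as $|t|\to\infty$.
For $|x|<2\pi$ we have $U=U^0+U^1$, where $U^1$ is smooth, $U^0$ is smooth on $\R^2\setminus\{0\}$, and
$U^0(\lambda^2t,\lambda x)=\lambda^{-a}U^0(t,x)$ for $\lambda>0$. If $a=0$, both parts are odd in $x$.
\item[(b)] If $a\le1$, then $U^0*\rho^{(2)}$ is bounded, and equals $U^0+O(|z|^{-a-1})$ as
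$|z|\to\infty$. If $a=1$, it is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\hat U$ is smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $a-3$. For
$a\ge1$ it is locally integrable. For $a=0$ it is odd in $k$, and we take its principal value. In both
cases it defines a homogeneous distribution on $\R^2$. Let $U^0$ be its inverse Fourier transform,
which is homogeneous of degree $-a$.

Take $\psi\in C_c^\infty(\R\times(-1,1))$, even in $k$ and equal to $1$ near the origin. Let
$U^\sharp$ be the inverse transform of $(1-\psi)\hat U$. Each derivative of this symbol improves its
decay by at least one power of $\jp p$. So $U^\sharp$ is smooth away from the origin and decays rapidly
with all its derivatives. The difference $U^\sharp-U^0$ is smooth, because $\psi\hat U$ has compact
support. Thus $U^0$ is smooth away from the origin. It has no part supported at the origin, since such
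a part would have degree at most $-3$.

As $\hat U(\omega,0)=0$, the product $\psi\hat U$ vanishes on $\R\times\Z$. Poisson summation then
gives $U(t,x)=\sum_{n\in\Z}U^\sharp(t,x+2\pi n)$, which proves (a).

(b) For $a=0$ the function $U^0$ is itself bounded. For $a=1$ we have
$\int|\hat U(\omega,k)|\,d\omega\lesssim1$, while $\hat\rho$ decays rapidly in $k$ uniformly in
$\omega$. Hence $\hat U|\hat\rho|^2\in L^1(\R^2)$, and the distribution $U^0*\rho^{(2)}$ is a bounded
continuous function. The behaviour at infinity follows from the mean value theorem, since
$\rho^{(2)}$ is a compactly supported measure of total mass one.
\end{proof}

\end{document}
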